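\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{thrm}{Theorem}
\newtheorem{lmm}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{quest}{Question}
\newtheorem{definition}{Definition}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Lk}{\mathcal{L}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\V}{\mathcal{V}}

\title{Frankl's Conjecture for Union-Closed Families\\ Generated by Sets of Size at Most Four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Frankl's conjecture asserts that every finite union-closed (UC) family with a nonempty member has an element lying in at least half of its sets. Bruhn, Charbit, Schaudt and Telle proved this for families generated by sets of size at most three. We prove it for all families generated by sets of size at most four, with no restriction on the ground set, the number of generators or the way they overlap. The proof is a weighted double count and needs no computation. It follows that the graph formulation of the conjecture holds for every graph of maximum degree at most four.
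\end{abstract}

\section{Introduction}

Frankl's conjecture, which dates from 1979, is among the best known open problems on finite sets. All sets and families in this paper are finite. A family $\F$ is \emph{union-closed} (UC) if $A\cup B\in\F$ whenever $A,B\in\F$. We write $U(\F)$ for the union of the members of $\F$, and $\F_i$ for the family of members containing $i$. An element $i$ is \emph{abundant} if $|\F_i|\geq|\F|/2$. The conjecture says that every UC family with a nonempty member has an abundant element. Its history is surveyed by Bruhn and Schaudt~\cite{survey}. Gilmer~\cite{Gilmer} proved the statement with a positive constant in place of $1/2$, and refinements of his method now give a constant a little below $0.383$, see Jiang~\cite{Jiang}.

For a family $\G$, let $\gen{\G}$ be the family of all unions of subfamilies of $\G$, including $\emptyset$. We say that $\G$ \emph{generates} $\gen{\G}$, and we call the members of $\G$ \emph{generators}. Every UC family containing $\emptyset$ has this form, and removing $\emptyset$ keeps abundant elements abundant. It is therefore natural to approach the conjecture according to the size of the largest generator.

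Sarvate and Renaud~\cite{SR1} observed that a member of size one or two always contains an abundant element, and they showed that a member of size three need not~\cite{SR2}. A configuration of sets is called \emph{Frankl-Complete} (FC) if every UC family containing it has an abundant element in the union of the configuration. Poonen~\cite{Poonen} characterized these configurations by the existence of suitable weights on the elements, and Vaughan~\cite{Vaughan} proved that any three 3-sets through a common element are FC.

Bruhn, Charbit, Schaudt and Telle~\cite{BCST} proved the conjecture for all families generated by sets of size at most three. They also showed that the conjecture is equivalent to a statement about maximal stable sets in graphs, and verified this statement for subcubic graphs by combining Vaughan's theorem with a theorem of Knill~\cite{Knill}. Planar graphs and regular graphs are among the classes that they left open.

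For generators of size four, the results known to us need further hypotheses, such as symmetry or the presence of an FC configuration. Aaronson, Ellis and Leader~\cite{AEL} treated the translates of one set, of any size, in an abelian group. Pulaj and Wood~\cite{PW} showed by computer that twelve 4-subsets of an 8-set are always FC, whereas eleven need not be. In particular six 4-sets through a common element can fail to be FC, so Vaughan's theorem does not carry over.

In this paper we prove Frankl's conjecture for every family generated by sets of size at most four (Theorem~\ref{main}). Like Poonen~\cite{Poonen}, we average over the elements with weights. Like Karpas~\cite{Karpas} in his work on dense families, we compare the sets to which an element cannot be added with the sets from which it cannot be removed. Section~\ref{boundary} splits this comparison into independent pieces, each supported inside a single generator. Section~\ref{four} chooses the weights and checks the pieces.

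\section{A Boundary Approach to Frankl's Conjecture}\label{boundary}

Throughout this section $\G$ is a nonempty family of sets, each with at least two elements, and $\F=\gen{\G}$. We abbreviate $A\cup\{i\}$ to $A+i$ and $A\setminus\{i\}$ to $A-i$. For $i\in U(\G)$ put
\[
\partial_i^+:=\{S\in\F \mid i\notin S,\ S+i\notin\F\},\qquad
\partial_i^-:=\{A\in\F \mid i\in A,\ A-i\notin\F\}.
\]
The remaining members of $\F$ fall into pairs $\{S,S+i\}$, so
\begin{equation}\label{balance}
|\partial_i^+|-|\partial_i^-|=|\F|-2|\F_i|.
\end{equation}
Thus $i$ fails to be abundant exactly when $|\partial_i^+|>|\partial_i^-|$.

\begin{definition}
The \emph{link} of $i\in U(\G)$ is $\Lk_i:=\{T-i\mid i\in T\in\G\}$. We denote by $\tau(i)$ the least size of a set that meets every member of $\Lk_i$.
\end{definition}

\begin{definition}
For $S\in\partial_i^+$, let $\M(S,i)$ be the family of inclusion-minimal sets in $\{L\setminus S\mid L\in\Lk_i\}$, and let $g(S,i):=|\M(S,i)|$. An \emph{extension} at $i$ is a triple $(S,i,W)$ with $S\in\partial_i^+$ and $W\in\M(S,i)$. Its \emph{target} is the set $S\cup W\cup\{i\}$.
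\end{definition}

The target is the union of $S$ and a generator, so it belongs to $\F$. The members of $\M(S,i)$ are nonempty because $S+i\notin\F$, and every member of $\Lk_i$ contains one of them. Choosing an element from each gives
\begin{equation}\label{gtau}
g(S,i)\geq\tau(i).
\end{equation}

We now group the extensions by their targets. Fix $A\in\F$, and call two elements of $A$ equivalent if they lie in exactly the same generators $T\subseteq A$. The equivalence classes are the \emph{blocks} of $A$. For a block $R$, put
\[
K(A,R):=\bigcap\{T\in\G\mid R\subseteq T\subseteq A\}.
\]
A generator inside $A$ that meets $R$ contains $R$. Since members of $\F$ are unions of generators, it follows that
\begin{equation}\label{kernel}
S\in\F,\quad S\subseteq A,\quad S\cap R\neq\emptyset
\qquad\Longrightarrow\qquad K(A,R)\subseteq S.
\end{equation}

\begin{definition}\label{cell}
For $A\in\F$ and a block $R$ of $A$, let
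\[
\V:=\{V\subseteq K(A,R)\setminus R \mid |R\cup V|\geq 2,\ A\setminus(R\cup V)\in\F\}.
\]
We call $(A,R)$ a \emph{cell} if $\V$ has at least one member. In that case we put $Q:=U(\V)$ and $P:=R\cup Q$. We also put $P^*:=Q$ if $|R|=1$, and $P^*:=P$ if $|R|\geq2$.
\end{definition}

\begin{lmm}\label{cells}
Let $A\in\F$ and let $R$ be a block of $A$.
\begin{enumerate}
\item[(a)] For $i\in R$, the extensions at $i$ with target $A$ are exactly the triples
\[
\big(A\setminus(R\cup V),\ i,\ (R\cup V)-i\big),\qquad V\in\V.
\]
\item[(b)] If $(A,R)$ is a cell, then $P$ is contained in a generator, and each $j\in Q$ also lies in a generator disjoint from $R$.
\item[(c)] If $(A,R)$ is a cell, then $A\in\partial_j^-$ for every $j\in P^*$.
\item[(d)] If $(A,R)$ and $(A,R')$ are distinct cells, then the corresponding sets $P$ and $P'$ are disjoint.
\end{enumerate}
\end{lmm}
\begin{proof}
Write $K=K(A,R)$.

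(a) Let $(S,i,W)$ be an extension with target $A$. Every generator $T$ with $i\in T\subseteq A$ satisfies $(T-i)\setminus S\subseteq W$, and equality holds by the minimality of $W$. Hence $W+i\subseteq K$. Since $i\in K\setminus S$, the set $S$ misses $R$ by~\eqref{kernel}. So $A\setminus S=W+i$ has the form $R\cup V$ with $V\in\V$.

Conversely, let $V\in\V$, and put $S=A\setminus(R\cup V)$ and $W=(R\cup V)-i$. Then $S\in\F$ and $\emptyset\neq W\subseteq K$. For $L\in\Lk_i$ we have $L\setminus S\subseteq W$ if and only if $L\subseteq A$. There is such an $L$, and every such $L$ satisfies $L+i\supseteq K$, so that $L\setminus S=W$. Therefore $S\in\partial_i^+$ and $W\in\M(S,i)$.

(b) We have $P\subseteq K$, which gives the first claim. If $j\in Q$, then $j$ lies in every generator inside $A$ that contains $R$. As $j\notin R$, it must also lie in a generator inside $A$ that misses $R$.

(c) If $j\in P^*$, then $A-j$ meets $R$ and does not contain $K$. By~\eqref{kernel} we have $A-j\notin\F$.

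(d) Suppose that $j\in P\cap P'$, and choose $V\in\V$ with $j\in R\cup V$. The member $A\setminus(R\cup V)$ of $\F$ omits $j\in K(A,R')$, so it misses $R'$ by~\eqref{kernel}. Thus $R'\subseteq R\cup V\subseteq K$. By symmetry $R\subseteq K(A,R')$. The generators inside $A$ that contain $R$ are then exactly those that contain $R'$, and so $R=R'$.
\end{proof}

By part (a), each extension belongs to exactly one cell, and the cell $(A,R)$ holds $|R||\V|$ extensions. By parts (c) and (d), any nonnegative numbers $c_j(A)$ satisfy
\begin{equation}\label{packing}
\sum_{\text{cells }(A,R)}\ \sum_{j\in P^*}c_j(A)\ \leq\ \sum_{j\in U(\G)}\ \sum_{A\in\partial_j^-}c_j(A).
\end{equation}
Constant weights already give a criterion for generators of any size.

\begin{prop}\label{general}
For $k\geq2$ let $\lambda_k:=(2^{k-1}-1)/(k-1)$. If every generator has at most $k$ elements and $\tau(i)\geq\lambda_k$ for all $i\in U(\G)$, then $\F$ has an abundant element.
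\end{prop}
\begin{proof}
The number $\lambda_k$ is the mean of $1,2,4,\ldots,2^{k-2}$, so it increases with $k$. Consider a cell with $|R|=r$ and $|P|=p$, where $2\leq p\leq k$. If $r=1$, it holds at most $2^{p-1}-1=(p-1)\lambda_p$ extensions. If $r\geq2$, it holds at most $r2^{p-r}\leq 2^{p-1}\leq p\lambda_p$ extensions. In both cases it holds at most $\lambda_k|P^*|$. By \eqref{gtau} and \eqref{packing}, the total number of extensions is at least $\lambda_k\sum_i|\partial_i^+|$ and at most $\lambda_k\sum_i|\partial_i^-|$. The result follows from~\eqref{balance}.
\end{proof}

\section{Generators of Size at Most Four}\label{four}

We begin by recalling the result that we extend.

\begin{thrm}[Bruhn, Charbit, Schaudt and Telle 2015]\label{three}
Let $\G$ be a nonempty family of nonempty sets of size at most three. Then $\gen{\G}$ has an abundant element.
\end{thrm}

\begin{quest}\label{q}
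Does the same hold when the sets of $\G$ have size at most four?
\end{quest}

We answer this question without using Theorem~\ref{three}. Since $\lambda_4=7/3$, Proposition~\ref{general} gives a positive answer when $\tau(i)\geq3$ for all $i$. The difficulty lies in the elements with $\tau(i)\leq2$, which may belong to arbitrarily many generators.

Suppose that the answer is negative. From here until Theorem~\ref{main}, fix a counterexample $\G$ with $|U(\G)|$ as small as possible, and let $\F=\gen{\G}$. Thus $|\F_i|<|\F|/2$ for all $i$.

\begin{definition}
An element $a$ \emph{dominates} an element $x\in U(\G)$ if $a\neq x$ and every generator containing $x$ contains $a$. In that case $x$ is \emph{dominated}.
\end{definition}

If $a$ dominates $x$, then every member of $\F$ containing $x$ contains $a$. The next lemma is a reduction from~\cite{BCST}, stated for sets. It extends the argument of Sarvate and Renaud~\cite{SR1} for 2-sets.

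\begin{lmm}\label{reduce}
Every generator contains at least three undominated elements, and hence at most one dominated element.
\end{lmm}
\begin{proof}
If two elements dominate each other, deleting one of them from all generators changes neither $|\F|$ nor the frequency of any other element. This contradicts minimality, so domination is a strict partial order. Consequently each dominated element of a generator $T$ is dominated by an undominated element, which also lies in $T$.

Suppose that the undominated elements of $T$ are $a$ and $b$, where possibly $a=b$. A member of $\F$ containing neither of them is disjoint from $T$. So $A\mapsto A\cup T$ is an injection from the members containing neither to the members containing both. This gives $|\F_a|+|\F_b|\geq|\F|$, a contradiction.
\end{proof}

In particular the results of Section~\ref{boundary} apply, and every member of a link has two or three elements. We divide the elements into the five types of Table~\ref{types}, whose last two columns are explained below. Types I and II are the dominated elements.

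\begin{table}[ht]
\centering
\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|l|c|c|}
\hline
Type & Description of $i$ & Capacity $c_i(A)$ & Charge\\\hline\hline
I & in exactly one generator & $0$ & $0$\\\hline
II & dominated, in at least two generators & $3$ & $3/g$\\\hline
III & undominated, any two sets of $\Lk_i$ meet & $5$ & $5/g$\\\hline
IV & two sets of $\Lk_i$ are disjoint, $\tau(i)\geq3$ & $6$ & $6/g$\\\hline
V & two sets of $\Lk_i$ are disjoint, $\tau(i)=2$ & $4+\omega(A)$ & see \eqref{chargeV}\\\hline
\end{tabular}
\caption{The capacity of $i$ in a set $A\in\F_i$, and the charge of an extension $(S,i,W)$ with $g=g(S,i)$.}
\label{types}
\end{table}

For each element $i$ of type V, fix two disjoint sets $L_1,L_2\in\Lk_i$. Call $L_\ell$ \emph{special} if the members of $\Lk_i\setminus\{L_\ell\}$ have a common element. For a function $\omega$ on $U(\G)$ we write $\omega(X)=\sum_{x\in X}\omega(x)$.

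\begin{lmm}\label{omega}
For each element $i$ of type V there is a nonnegative function $\omega$, vanishing outside $L_1\cup L_2$, such that
\begin{enumerate}
\item[(a)] $\omega(L_1)=\omega(L_2)=1$, and $\omega(L)\geq1$ for all $L\in\Lk_i$;
\item[(b)] if $L_\ell$ is special, then $\omega(x)\leq1/2$ for all $x\in L_\ell$.
\end{enumerate}
\end{lmm}
\begin{proof}
If neither set is special, let $\omega$ be the indicator function of a 2-set meeting every member of $\Lk_i$. This 2-set has one element in each of $L_1$ and $L_2$.

Otherwise, for each special $L_\ell$ choose an element $f_\ell$ common to the members of $\Lk_i\setminus\{L_\ell\}$. Note that $f_\ell\in L_{3-\ell}$. If only one set is special, say $L_1$, put weight $1$ on $f_1$ and weight $1/2$ on each of two elements of $L_1$. If both are special, put weight $1/2$ on $f_1$, on $f_2$, and on one further element of each of $L_1$ and $L_2$. In this last case every member of $\Lk_i$ other than $L_1,L_2$ contains both $f_1$ and $f_2$. So (a) and (b) hold in all cases.
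\end{proof}

Fix such a function $\omega$ for each element $i$ of type V. We suppress the dependence of $L_1$, $L_2$ and $\omega$ on $i$. For $A\in\F_i$, Table~\ref{types} now defines the \emph{capacity} $c_i(A)$. Such a set $A$ contains a member of $\Lk_i$, so for type V we have $1\leq\omega(A)\leq2$. Hence every undominated element has capacity at least $5$.

The table also defines the \emph{charge} $\varphi(S,i,W)$ of an extension, except when $i$ has type V. For that type $g(S,i)\geq2$ by~\eqref{gtau}. If $g(S,i)=2$, then one member of $\M(S,i)$ lies in $L_1$ and the other in $L_2$, because each of these disjoint sets contains a member. We may therefore put
\begin{equation}\label{chargeV}
\varphi(S,i,W):=
\begin{cases}
2+\omega(L_\ell\setminus S) & \text{if } g(S,i)=2 \text{ and } W\subseteq L_\ell,\\
6/g(S,i) & \text{if } g(S,i)\geq3.
\end{cases}
\end{equation}
Every extension has charge at most $3$. By~\eqref{gtau}, the charge is at most $5/2$ for type III and at most $2$ for type IV.

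We first show that the total charge exceeds the total capacity.

\begin{prop}\label{excess}
For every element $i$ that is not of type I,
\[
\sum_{S\in\partial_i^+}\ \sum_{W\in\M(S,i)}\varphi(S,i,W)\ >\ \sum_{A\in\partial_i^-}c_i(A).
\]
For an element of type I both sides are zero.
\end{prop}
\begin{proof}
We have $|\partial_i^+|>|\partial_i^-|$ by~\eqref{balance}, which settles types II, III and IV.

Let $i$ be of type V. The function $\omega$ has total weight $2$ and no element is abundant, so
\[
\sum_{A\in\F}\big(1-\omega(A)\big)=|\F|-\sum_x\omega(x)|\F_x|>0.
\]
If $A\in\F\setminus\partial_i^+$, then $A+i\in\F$, so $A$ contains a member of $\Lk_i$ and $\omega(A)\geq1$. As $\partial_i^-\subseteq\F\setminus\partial_i^+$, we obtain
\[
\sum_{S\in\partial_i^+}\big(1-\omega(S)\big)>\sum_{A\in\partial_i^-}\big(\omega(A)-1\big).
\]
Adding $5|\partial_i^+|>5|\partial_i^-|$ gives
\[
\sum_{S\in\partial_i^+}\big(6-\omega(S)\big)>\sum_{A\in\partial_i^-}\big(4+\omega(A)\big)=\sum_{A\in\partial_i^-}c_i(A).
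\]
Finally, for fixed $S$ the charges in~\eqref{chargeV} add up to $6-\omega(S)$ if $g(S,i)=2$, and to $6$ otherwise.
\end{proof}

We next prove the opposite inequality within each cell. Fix a cell $(A,R)$, with $\V$, $Q$, $P$ and $P^*$ as in Definition~\ref{cell}. Write
\[
r=|R|,\qquad q=|Q|,\qquad s=|\V|,\qquad c_j=c_j(A).
\]
For $i\in R$, let $\Phi_i$ be the total charge of the $s$ extensions at $i$ with target $A$. Lemma~\ref{cells}(b) and Lemma~\ref{reduce} show that $r+q\leq4$ and that $P$ has at most one dominated element. They also show that $Q$ has no element of type I, so a dominated element of $Q$ has capacity $3$. If $r+q=4$, then $P$ is itself a generator. The next three lemmas concern this situation.

\begin{lmm}\label{six}
If $r+q=4$, $j\in Q$ and $Q-j\in\V$, then $c_j=6$.
\end{lmm}
\begin{proof}
The set $A\setminus(P-j)$ belongs to $\F$ and contains $j$, so it contains a generator $T$ with $j\in T$. Then $T-j$ and $P-j$ are disjoint members of $\Lk_j$, both contained in $A$. Hence $j$ has type IV or V. In the latter case $\omega(A)=2$ by Lemma~\ref{omega}(a).
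\end{proof}

\begin{lmm}\label{onethree}
If $R=\{i\}$ and $q=3$, then $\Phi_i\leq2s+4$.
\end{lmm}
\begin{proof}
The extensions in question are $(S,i,V)$ with $V\in\V$ and $S=A\setminus(V+i)$. Here $V\neq\emptyset$, so $s\leq7$. For types I, III and IV we have $\Phi_i\leq5s/2\leq2s+4$.

Let $i$ have type II. The charge exceeds $2$ only if $g(S,i)=1$, and then $V$ lies in every member of $\Lk_i$. This link has at least two members, each of size at most three, so their intersection has at most two elements. Thus at most three of the charges exceed $2$, and $\Phi_i\leq2s+3$.

Let $i$ have type V. If $Q=L_\ell$ for some $\ell$, then $L_\ell\setminus S=V$, and the charge is at most $2+\omega(V)$. Hence
\[
\Phi_i\leq 2s+\sum_{V\subseteq Q}\omega(V)=2s+4.
\]
Otherwise $Q\cap L_1$ and $Q\cap L_2$ are disjoint proper subsets of the 3-set $Q$, and together they have at most $3+1$ nonempty subsets. The charge can exceed $2$ only if $V$ is one of these, and it does so by at most $1$.
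\end{proof}

\begin{lmm}\label{twotwo}
If $r=q=2$ and $s=4$, then $\Phi_i\leq c_i+6$ for each $i\in R$.
\end{lmm}
\begin{proof}
Write $R=\{i,i'\}$. The four extensions $(S,i,W)$ in question have $W=V+i'$ with $V\subseteq Q$. For types I, III and IV, the value $\Phi_i$ is at most $0$, $10$ and $8$ respectively, which suffices.

Let $i$ have type II. As in the previous proof, $g(S,i)=1$ forces $W$ to lie in a fixed set of size at most two. Since $i'\in W$, this happens for at most two of the four extensions. So $\Phi_i\leq3+3+\frac32+\frac32=9=c_i+6$.

Let $i$ have type V. It is enough to show that $\Phi_i\leq11$. If one of the four extensions has $g(S,i)\geq3$, then $\Phi_i\leq2+3+3+3=11$. So suppose that all four have $g(S,i)=2$, and consider the one with $W=P-i$. This 3-set is contained in $L_1$ or $L_2$, so without loss of generality $P-i=L_1$. For the corresponding $S$ we have $\M(S,i)=\{L_1,W'\}$ with $W'\neq\emptyset$. No other member of $\Lk_i$ contains the 3-set $L_1$, so all of them contain $W'$. Hence $L_1$ is special, and $\omega(i')\leq1/2$ by Lemma~\ref{omega}(b). Each of the four extensions has $W=L_1\setminus S$, and therefore
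\[
\Phi_i=\sum_{V\subseteq Q}\big(2+\omega(V+i')\big)=8+4\omega(i')+2\omega(Q)=10+2\omega(i')\leq11.\qedhere
\]
\end{proof}

\begin{prop}\label{local}
Every cell satisfies $\sum_{i\in R}\Phi_i\leq\sum_{j\in P^*}c_j$.
\end{prop}
\begin{proof}
Let $C$ denote the right hand side. We distinguish two cases.
\begin{enumerate}
\item Suppose that $R=\{i\}$. Then $P^*=Q$, $1\leq q\leq3$ and $s\leq2^q-1$.
\begin{itemize}
\item $q=1$. Here $\Phi_i\leq3\leq C$.

\item $q=2$. We have $\Phi_i\leq3s\leq9$. If $Q$ has no dominated element, then $C\geq10$. So let $Q=\{x,b\}$, where $x$ is dominated by some element $a$. Then $C\geq8$ and $i$ is undominated. We have $\Phi_i\leq8$ unless $s=3$, $i$ has type V, and all three extensions have $g(S,i)=2$. Assume that all this holds. Since $Q\in\V$, we may assume that $Q\subseteq L_1$.

As $\{b\}\in\V$, the set $A\setminus\{i,b\}$ is a member of $\F$ containing $x$, so it contains $a$. The generator $L_1+i$ contains $x$, so it also contains $a$. Thus $L_1=\{a,b,x\}\subseteq A$. The extension corresponding to $V\in\V$ therefore has charge $2+\omega(V)$, and
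\[
\Phi_i=6+2\omega(x)+2\omega(b)\leq8\leq C.
\]

\item $q=3$. Let $t\leq3$ be the number of 2-sets in $\V$. By Lemma~\ref{six}, at least $t$ elements of $Q$ have capacity $6$. If $Q$ has no dominated element, then $C\geq15+t$. Since $s\leq4+t$, Lemma~\ref{onethree} gives $\Phi_i\leq12+2t\leq C$.

Now suppose that $x\in Q$ is dominated by $a$. Then $C\geq13+t$. We have $a\in P$ because $P$ is a generator, and $a\neq i$ by Lemma~\ref{cells}(b), so $a\in Q$. The set $A\setminus\{i,a\}$ contains $x$ but not $a$, whence $\{a\}\notin\V$. So $s\leq3+t$, and Lemma~\ref{onethree} gives $\Phi_i\leq10+2t\leq C$.
\end{itemize}

\item Suppose that $r\geq2$. Then $P^*=P$, $q\leq2$ and $1\leq s\leq2^q$. For $i\in R$, the difference $\Phi_i-c_i$ is at most $3s-5$ if $i$ is undominated, and at most $3s-3$ if $i$ is dominated. For $j\in Q$ we have $c_j\geq5$ if $j$ is undominated, and $c_j=3$ otherwise. Since $P$ has at most one dominated element,
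\begin{equation}\label{crude}
\sum_{i\in R}\Phi_i-C\leq r(3s-5)-5q+2.
\end{equation}
\begin{itemize}
\item $s=1$. The right hand side of~\eqref{crude} is at most $2-2r<0$.
\item $s=2$. Then $q\geq1$ and $r\leq3$, so it is at most $3-5+2=0$.
\item $s=3$. Then $r=q=2$, so it equals $8-10+2=0$.
\item $s=4$. Then $r=q=2$ and $\V$ consists of all subsets of $Q$. Both elements of $Q$ have capacity $6$ by Lemma~\ref{six}, and Lemma~\ref{twotwo} gives $\sum_{i\in R}\Phi_i\leq\sum_{i\in R}c_i+12=C$.
\end{itemize}
\end{enumerate}
This covers every cell.
\end{proof}

We can now answer Question~\ref{q}.

\begin{thrm}\label{main}
Let $\G$ be a nonempty family of nonempty sets of size at most four. Then some element lies in at least half of the sets of $\gen{\G}$.
\end{thrm}
\begin{proof}
Otherwise take a counterexample with $|U(\G)|$ minimum, and define charges and capacities as above. Let $\Phi$ be the total charge of all extensions. By Lemma~\ref{reduce} some element is not of type I, so summing Proposition~\ref{excess} over all elements gives
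\[
\Phi>\sum_{j\in U(\G)}\ \sum_{A\in\partial_j^-}c_j(A).
\]
On the other hand each extension belongs to exactly one cell. By Proposition~\ref{local} and~\eqref{packing},
\[
\Phi\leq\sum_{\text{cells }(A,R)}\ \sum_{j\in P^*}c_j(A)\leq\sum_{j\in U(\G)}\ \sum_{A\in\partial_j^-}c_j(A),
\]
a contradiction.
\end{proof}

Following~\cite{BCST}, call a vertex of a graph \emph{rare} if it lies in at most half of the maximal stable sets. Frankl's conjecture is equivalent to the statement that every graph with an edge has two adjacent rare vertices~\cite{BCST}. The translation used there gives the next two corollaries.

\begin{cor}\label{bip}
Let $G$ be a bipartite graph with classes $X$ and $Y$ and at least one edge. If every vertex of $Y$ has degree at most four, then $X$ contains a rare vertex.
\end{cor}
\begin{proof}
Let $\G$ consist of the nonempty neighbourhoods $N(y)$ with $y\in Y$. The maximal stable sets of $G$ are exactly the sets $(X\setminus A)\cup\{y\in Y\mid N(y)\subseteq A\}$ with $A\in\gen{\G}$, and distinct $A$ give distinct sets. An abundant element of $\gen{\G}$ is therefore a rare vertex, and one exists by Theorem~\ref{main}.
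\end{proof}

\begin{cor}\label{deg}
Every graph with at least one edge and maximum degree at most four has two adjacent rare vertices. In particular this holds for all 4-regular graphs, and for all finite subgraphs of the square grid that have an edge.
\end{cor}
\begin{proof}
A vertex is rare in a graph if and only if it is rare in its component, so we may assume that the graph is connected. Every edge has a rare end, because no stable set contains both ends. If no two rare vertices were adjacent, the graph would be bipartite, with the rare vertices as one class and the remaining vertices as the other. This contradicts Corollary~\ref{bip}.
\end{proof}

\begin{cor}\label{trans}
Let a group act transitively on an $n$-set, and let $\G$ be a nonempty invariant family of nonempty subsets of size at most four. Then the sets of $\gen{\G}$ have average size at least $n/2$.
\end{cor}
\begin{proof}
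By transitivity all elements have the same frequency, so all of them are abundant by Theorem~\ref{main}.
\end{proof}

For sets of size at most four, Corollary~\ref{trans} extends the theorem of~\cite{AEL} to nonabelian groups and to any number of orbits of generators. It also covers the families on $\mathbb{Z}_n^2$ generated by the translates of $B\times\{0\}$ and $\{0\}\times B$ with $|B|=4$. Ellis, Ivan and Leader~\cite{EIL} asked about these families for $|B|=3$, a case answered in~\cite{PW}. For generators of size five, Proposition~\ref{general} applies when $\tau(i)\geq4$ for all $i$, and the general case remains open.

\begin{thebibliography}{99}

\bibitem{AEL}
J.~Aaronson, D.~Ellis and I.~Leader.
A note on transitive union-closed families.
\emph{Electron. J. Combin.} 28(2) (2021), P2.3.

\bibitem{BCST}
H.~Bruhn, P.~Charbit, O.~Schaudt and J.~A. Telle.
The graph formulation of the union-closed sets conjecture.
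\emph{European J. Combin.} 43 (2015), 210--219.

\bibitem{survey}
H.~Bruhn and O.~Schaudt.
The journey of the union-closed sets conjecture.
\emph{Graphs Combin.} 31 (2015), 2043--2074.

\bibitem{EIL}
D.~Ellis, M.-R. Ivan and I.~Leader.
Small sets in union-closed families.
\emph{Electron. J. Combin.} 30(1) (2023), P1.8.

\bibitem{Gilmer}
J.~Gilmer.
A constant lower bound for the union-closed sets conjecture.
arXiv:2211.09055, 2022.

\bibitem{Jiang}
Y.~Jiang.
Entropy bounds and global couplings for union-closed families.
arXiv:2609.08291, 2026.

\bibitem{Karpas}
I.~Karpas.
Two results on union-closed families.
arXiv:1708.01434, 2017.

\bibitem{Knill}
E.~Knill.
Graph generated union-closed families of sets.
arXiv:math/9409215, 1994.

\bibitem{Poonen}
B.~Poonen.
Union-closed families.
\emph{J. Combin. Theory Ser. A} 59 (1992), 253--268.

\bibitem{PW}
J.~Pulaj and K.~Wood.
Local configurations in union-closed families.
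arXiv:2301.01331, 2023.

\bibitem{SR1}
D.~G. Sarvate and J.-C. Renaud.
On the union-closed sets conjecture.
\emph{Ars Combin.} 27 (1989), 149--154.

\bibitem{SR2}
D.~G. Sarvate and J.-C. Renaud.
Improved bounds for the union-closed sets conjecture.
\emph{Ars Combin.} 29 (1990), 181--185.

\bibitem{Vaughan}
T.~P. Vaughan.
Three-sets in a union-closed family.
\emph{J. Combin. Math. Combin. Comput.} 49 (2004), 73--84.

\end{thebibliography}

\end{document}
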